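\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\SATP}{\mathrm{SATP}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\title[A weakly compact cardinal is not enough]{The special Aronszajn tree property at $\aleph_2$ and $\GCH$: a weakly compact cardinal is not enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if $\GCH$ holds and all $\aleph_2$-Aronszajn trees are special, then $\omega_2$ is $\Pi^1_n$-indescribable in $L$ for every $n$. This refutes the statement of Asper\'o and Golshani that such a model can be forced from any weakly compact cardinal. We also show that no $\kappa$-c.c.\ forcing turning an inaccessible cardinal $\kappa$ into $\aleph_2$ produces such a model.
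\end{abstract}

\maketitle

\section{Introduction}

An $\aleph_2$-Aronszajn tree is a tree of height $\omega_2$ with levels of size at most $\aleph_1$ and no cofinal branch. It is \emph{Souslin} if it has no antichain of size $\aleph_2$, and \emph{special} if it is covered by $\aleph_1$ antichains. No tree is both.

\begin{definition}
$\SATP_{\aleph_2}$ asserts that there is an $\aleph_2$-Aronszajn tree and that every such tree is special.
\end{definition}

Specker \cite{specker} constructed a special $\aleph_2$-Aronszajn tree from $\CH$. One cardinal lower, Jensen showed that $\GCH$ is consistent with all $\aleph_1$-Aronszajn trees being special (see \cite{dj}). Laver and Shelah \cite{ls} forced $\CH+\SATP_{\aleph_2}$ from a weakly compact cardinal, with $2^{\aleph_1}>\aleph_2$. In the other direction, $\GCH+\SATP_{\aleph_2}$ makes $\omega_2$ weakly compact in $L$, by Shelah and Stanley \cite{ss}. By Rinot \cite{rinot} and Todor\v{c}evi\'c \cite{todorcevic}, so does $\GCH$ together with the absence of $\aleph_2$-Souslin trees. The main theorem of Asper\'o and Golshani \cite[Theorem 1.2]{ag} says that this bound is exact:
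\begin{itemize}
\item[$(*)$] If $\kappa$ is weakly compact, then some set-generic extension satisfies $\GCH$, $\kappa=\aleph_2$ and $\SATP_{\aleph_2}$.
\end{itemize}

This paper began as an attempt to simplify the proof of $(*)$. \emph{We give no proof of $(*)$, because it has none unless weakly compact cardinals are inconsistent.} We prove the following instead.

\begin{theorem}\label{main}
Suppose $\CH$, $2^{\aleph_1}=\aleph_2$ and $\SATP_{\aleph_2}$ hold. Then $\omega_2$ is $\Pi^1_n$-indescribable in $L$ for every $n<\omega$.
\end{theorem}

\begin{corollary}\label{false}
If $V=L$ and $\kappa$ is the least weakly compact cardinal, then no generic extension satisfies $\GCH$, $\kappa=\aleph_2$ and $\SATP_{\aleph_2}$.
\end{corollary}

A stronger large cardinal hypothesis does not repair the construction of \cite{ag}.

\begin{theorem}\label{cc}
Suppose $\kappa$ is inaccessible and $V[G]$ is a $\kappa$-c.c.\ forcing extension satisfying $\CH$ and $2^{\aleph_1}=\aleph_2=\kappa$. Then $V[G]$ contains a nonspecial $\aleph_2$-Aronszajn tree.
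\end{theorem}

\begin{remark}\normalfont
\begin{enumerate}
\item The forcing in \cite{ag} is asserted to preserve $\CH$, to have the $\kappa$-c.c.\ (Lemma 4.1 there), to force $2^{\aleph_1}=\aleph_2=\kappa$ (Lemma 5.1), and to force $\SATP_{\aleph_2}$ (Lemma 5.3). By Theorem \ref{cc}, these assertions cannot all be correct. Our argument does not locate the faulty step.
\item The relative consistency version of $(*)$ fails too. By Theorem \ref{main}, $\ZFC+\GCH+\SATP_{\aleph_2}$ proves that $L_{\omega_2}$ is a model of $\ZFC$ with a weakly compact cardinal, so G\"odel's second incompleteness theorem applies.
\item We do not decide whether $\GCH+\SATP_{\aleph_2}$ is consistent relative to larger cardinals. Our trees are not claimed to be Souslin, so we also do not decide whether $\GCH$ implies that there is an $\aleph_2$-Souslin tree.
\end{enumerate}
\end{remark}

Here is the idea. A \emph{rule} is a closed set of levels together with a prescribed way of extending nodes across each of its gaps. Under $\CH$ we build an Aronszajn tree in which every rule from a given small family is obeyed by some node. If $2^{\aleph_1}=\aleph_2$, all possible ways of crossing a gap can be listed before the tree is built. This is the step that fails in the Laver--Shelah model. A specialization of the tree must then evade the list, and this yields a club which is almost contained in every constructible club, both at $\omega_2$ and at many smaller ordinals. Such a club allows us to eliminate second-order quantifiers over $L$.

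The method of building nodes along clubs, with guessed moves at their successor points, is not new. The closest constructions we know are those of Ben-David and Shelah \cite{bs}, Rinot \cite{rinot}, and Brodsky and Rinot \cite{br}. Splitting one guess into $\aleph_1$ guesses by means of surjections from $\omega_1$ is a standard trick. Clubs almost contained in all clubs of an inner model appear in Jensen's work \cite{dj}. Our Skolem hull argument follows the treatment of weak compactness in $L$ in \cite{jensen} and \cite{todorcevic}. We know of no earlier source for the way Lemma \ref{tree} excludes cofinal branches while permitting arbitrary moves.

Section \ref{rules} contains the definitions and Section \ref{construction} builds the tree. In Section \ref{gaps} we derive a colouring principle from $\SATP_{\aleph_2}$ and prove Theorem \ref{cc}. That much is elementary and self-contained. Section \ref{completing} proves Theorem \ref{main}, using two classical results on square sequences.

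\section{Thin families and rules}\label{rules}

From now on $\kappa=\omega_2$. The trees we construct are subsets $T$ of ${}^{<\kappa}\omega_1$, closed under restriction and ordered by inclusion. We write $T_\alpha$ for the set of nodes with domain $\alpha$. For a set $F$ of sequences, $F\rest\alpha=\{x\rest\alpha\mid x\in F\}$.

\begin{definition}
A \emph{track} is a nonempty set $c\subseteq\kappa\setminus\{0\}$ which is closed and has a maximum, called its \emph{length}. A \emph{gap} of a set of ordinals is a pair $(\rho,\rho')$ of consecutive elements of that set. The gap \emph{meets} $D$ if $\rho<\delta<\rho'$ for some $\delta\in D$.

A \emph{rule} is a pair $r=(c,m)$, where $c$ is a track and $m$ assigns a function $m_\rho$ to each gap $(\rho,\rho')$ of $c$. The length of $r$ is that of $c$.
\end{definition}

For $\mu\in c$, the \emph{restriction} of $c$ to $\mu$ is $c\cap(\mu+1)$. The restriction $r\rest\mu$ is this track together with the functions assigned to its gaps.

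\begin{definition}
A family of tracks, or of rules, is \emph{thin} if it is closed under restrictions and has at most $\aleph_1$ members of each length.
\end{definition}

\begin{definition}
Let $T$ be a tree and $r=(c,m)$ a rule of length $\lambda$. A node $y\in T_\lambda$ \emph{obeys} $r$ if the following holds for every gap $(\rho,\rho')$ of $c$. If $z=m_\rho(y\rest(\rho+1))$ is defined and is a node of $T$ with $y\rest(\rho+1)\subseteq z$ and $\dom(z)\leq\rho'$, then $z\subseteq y$.
\end{definition}

Thus the digit $y(\rho)$ is chosen freely, and the rule then dictates a move. The requirement at $(\rho,\rho')$ involves only $y\rest\rho'$ and the levels of $T$ up to $\rho'$. So if $\lambda$ is a limit point of $c$, then $y$ obeys $r$ if and only if $y\rest\mu$ obeys $r\rest\mu$ for cofinally many $\mu\in c\cap\lambda$.

The \emph{trivial rule} of length $\lambda>0$ has track $[1,\lambda]$ and all its functions empty. Every node of $T_\lambda$ obeys it.

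\section{Definition of the tree and its basic properties}\label{construction}

\begin{lemma}\label{tree}
Assume $\CH$, and let $\mathcal R$ be a thin family of rules. There is a $\kappa$-Aronszajn tree $T\subseteq{}^{<\kappa}\omega_1$ such that
\begin{enumerate}
\item $T$ has no maximal nodes and is closed under unions of countable chains, and
\item every rule in $\mathcal R$ is obeyed by some node of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\mathcal R$ contains the trivial rules. We first build a tree with only finitely many cofinal branches.

Let $T_0=\{\emptyset\}$ and $T_{\alpha+1}=\{x\conc\xi\mid x\in T_\alpha,\ \xi<\omega_1\}$. If $\cf(\lambda)=\omega$, let $T_\lambda$ consist of all $y\in{}^\lambda\omega_1$ whose proper initial segments are in $T$. By $\CH$, these steps keep the levels of size at most $\aleph_1$. Levels of cofinality $\omega_1$ are defined below.

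Once $T_\alpha$ is defined, write it as the union of an increasing sequence $\langle T^\nu_\alpha\mid\nu<\omega_1\rangle$ of countable sets. For countable $F\subseteq T_\lambda$ and $\nu<\omega_1$, let
\[
S(F,\nu)=\{\alpha\leq\lambda\mid \alpha\text{ is a successor and }F\rest\alpha\text{ is an infinite subset of }T^\nu_\alpha\}.
\]
We maintain two inductive hypotheses.
\begin{itemize}
\item[$(a)_\lambda$] Suppose $r=(c,m)\in\mathcal R$ has length $\lambda$, $\rho\in c\cap\lambda$, and $x\in T_\rho$ obeys $r\rest\rho$. Then for every $\xi<\omega_1$, some $y\in T_\lambda$ extending $x\conc\xi$ obeys $r$.
\item[$(b)_\lambda$] $S(F,\nu)$ is countable for all countable $F\subseteq T_\lambda$ and all $\nu<\omega_1$.
\end{itemize}

\medskip\noindent\emph{Levels of cofinality $\omega_1$.}
Suppose $\cf(\lambda)=\omega_1$ and both hypotheses hold below $\lambda$. A \emph{task} is a pair $(r,x)$ such that $r=(c,m)\in\mathcal R$ has length $\lambda$, $\lambda$ is a limit point of $c$, and $x\in T_\rho$ obeys $r\rest\rho$ for some $\rho\in c\cap\lambda$. List the tasks as $\langle(r_t,x_t)\mid t<\omega_1\rangle$, and let $c_t$ be the track of $r_t$. Using $\CH$, list as $\langle(I_\eta,\nu_\eta)\mid\eta<\omega_1\rangle$ all pairs consisting of a countably infinite subset of $\omega_1$ and a countable ordinal.

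Each $c_t\cap\lambda$ is a club of $\lambda$. So there is an increasing continuous sequence $\langle\lambda_\varepsilon\mid\varepsilon<\omega_1\rangle$, cofinal in $\lambda$, such that $\dom(x_t)<\lambda_\varepsilon\in c_t$ whenever $t<\varepsilon$.

By recursion on $\varepsilon$ we choose nodes $y^\varepsilon_t\in T_{\lambda_\varepsilon}$ for $t<\varepsilon$. They increase with $\varepsilon$, and $y^\varepsilon_t$ extends $x_t$ and obeys $r_t\rest\lambda_\varepsilon$. At a limit $\varepsilon$ we take unions, which are in $T$ since $\cf(\lambda_\varepsilon)=\omega$. At a successor step, $(a)_{\lambda_{\varepsilon+1}}$ provides a node $y^{\varepsilon+1}_\varepsilon$ for the new task. The other nodes are supplied by the following claim.

\begin{claim}\label{step}
The nodes $y^{\varepsilon+1}_t$, for $t<\varepsilon$, can be chosen so that the following holds whenever $\eta<\varepsilon$ and $I_\eta\subseteq\varepsilon$. For every successor $\alpha\in(\lambda_\varepsilon,\lambda_{\varepsilon+1}]$ there is $t\in I_\eta$ with $y^{\varepsilon+1}_t\rest\alpha\notin T^{\nu_\eta}_\alpha$.
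\end{claim}

\begin{proof}
There are only countably many such $\eta$, so we can choose pairwise disjoint infinite sets $J_\eta\subseteq I_\eta$. Pick $t_\eta\in J_\eta$.

First consider the $t<\varepsilon$ which are not among the $t_\eta$. Use $(a)_{\lambda_{\varepsilon+1}}$ to choose the nodes $y^{\varepsilon+1}_t$ with pairwise distinct digits at $\lambda_\varepsilon$. Put
\[
F_\eta=\{y^{\varepsilon+1}_t\mid t\in J_\eta\setminus\{t_\eta\}\}.
\]
Then $F_\eta\rest\alpha$ is infinite for every $\alpha\in(\lambda_\varepsilon,\lambda_{\varepsilon+1}]$. So the conclusion already holds for $\eta$ at every successor $\alpha$ in this interval outside $S(F_\eta,\nu_\eta)$. By $(b)_{\lambda_{\varepsilon+1}}$, only countably many $\alpha$ remain.

We use $t_\eta$ to handle them. For each $\xi<\omega_1$, choose $z_\xi\in T_{\lambda_{\varepsilon+1}}$ which extends $y^\varepsilon_{t_\eta}\conc\xi$ and obeys $r_{t_\eta}\rest\lambda_{\varepsilon+1}$. For each remaining $\alpha$, the nodes $z_\xi\rest\alpha$ are pairwise distinct, so only countably many of them lie in $T^{\nu_\eta}_\alpha$. Hence there is one $\xi$ with $z_\xi\rest\alpha\notin T^{\nu_\eta}_\alpha$ for all remaining $\alpha$. Let $y^{\varepsilon+1}_{t_\eta}=z_\xi$.
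\end{proof}

Let $b_t=\bigcup_{t<\varepsilon<\omega_1}y^\varepsilon_t$ and $T_\lambda=\{b_t\mid t<\omega_1\}$. Then $b_t$ extends $x_t$ and obeys $r_t$.

\medskip\noindent\emph{Verification of $(b)_\lambda$.}
For $\alpha<\lambda$ we have $S(F,\nu)\cap(\alpha+1)=S(F\rest\alpha,\nu)$, which is countable. This settles the cases in which $\lambda$ is a successor or has cofinality $\omega$.

Suppose $\cf(\lambda)=\omega_1$. We may assume $F$ is infinite, so there is $\eta$ with $F=\{b_t\mid t\in I_\eta\}$ and $\nu=\nu_\eta$. Take $\varepsilon_0>\eta$ with $I_\eta\subseteq\varepsilon_0$. By continuity, every successor $\alpha\in(\lambda_{\varepsilon_0},\lambda)$ lies in some interval $(\lambda_\varepsilon,\lambda_{\varepsilon+1}]$ with $\varepsilon\geq\varepsilon_0$. By Claim \ref{step}, no such $\alpha$ is in $S(F,\nu)$. So $S(F,\nu)\subseteq\lambda_{\varepsilon_0}+1$, and it is countable.

\medskip\noindent\emph{Verification of $(a)_\lambda$.}
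Suppose first that $\lambda$ is a limit point of $c$. If $\cf(\lambda)=\omega$, apply the earlier instances of $(a)$ along a cofinal $\omega$-sequence in $c\cap\lambda$ and take the union. If $\cf(\lambda)=\omega_1$, extend $x\conc\xi$ to a node $x'$ which obeys the restriction of $r$ to the next point of $c$. Then $(r,x')$ is a task, and the corresponding $b_t$ works.

It follows that every node below level $\lambda$ has an extension in $T_\lambda$. For limit $\lambda$ use the trivial rule, and for successor $\lambda$ use induction.

Now suppose that $c$ has a last gap $(\sigma,\lambda)$. There is $x'\in T_{\sigma+1}$ extending $x\conc\xi$ such that $x'\rest\sigma$ obeys $r\rest\sigma$. Indeed, if $\rho=\sigma$ take $x'=x\conc\xi$, and otherwise use $(a)_\sigma$. If $m_\sigma(x')$ is a node which extends $x'$ and has domain at most $\lambda$, extend it to level $\lambda$. Otherwise extend $x'$ to level $\lambda$. The result obeys $r$.

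\medskip\noindent\emph{Removing the branches.}
Suppose $F$ is a countably infinite set of cofinal branches of $T$, viewed as functions on $\kappa$. For every large enough successor $\alpha$, the set $F\rest\alpha$ is an infinite subset of some $T^\nu_\alpha$. One $\nu$ works for $\kappa$ many $\alpha$. So $S(F\rest\lambda,\nu)$ is uncountable for some $\lambda<\kappa$, contrary to $(b)_\lambda$.

Thus $T$ has only finitely many cofinal branches. Choose $\xi_0<\omega_1$ such that none of them begins with $\xi_0$. The root and the nodes beginning with $\xi_0$ form a $\kappa$-Aronszajn tree satisfying (1). Given $r=(c,m)\in\mathcal R$, any node of this tree at level $\min(c)$ obeys $r\rest\min(c)$ vacuously. By $(a)$ it extends to a node obeying $r$. This gives (2).
\end{proof}

\section{Colouring the gaps}\label{gaps}

\begin{lemma}\label{colouring}
Assume $\CH$, $2^{\aleph_1}=\aleph_2$ and $\SATP_{\aleph_2}$. Let $\mathcal C$ be a thin family of tracks. Then there are a club $D\subseteq\kappa$ and a function $g:[\kappa]^2\to\omega_1$ such that, for every $c\in\mathcal C$, the function $g$ is countable-to-one on the set of gaps of $c$ which meet $D$.
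\end{lemma}

\begin{proof}
We fix three things before building the tree.
\begin{itemize}
\item A list $\langle h^\alpha\mid\alpha<\kappa\rangle$ of all $\omega_1$-sequences of functions in $H(\kappa)$, say $h^\alpha=\langle h^\alpha_\nu\mid\nu<\omega_1\rangle$. This uses $2^{\aleph_1}=\aleph_2$.
\item A surjection $s_\lambda:\omega_1\to\lambda$ for each nonzero $\lambda<\kappa$.
\item A family $\mathcal I$ of injections from ordinals below $\kappa$ into $\omega_1$, closed under restriction, such that each $\lambda<\kappa$ is the domain of at least one and at most $\aleph_1$ members. To get it, take a special $\kappa$-Aronszajn tree and a map from it into $\omega_1$ which is injective on chains. Read off the values along the predecessors of each node.
\end{itemize}
Given $c\in\mathcal C$, $i<\omega_1$ and $e\in\mathcal I$ with domain $\max(c)$, let $r(c,i,e)$ be the rule with track $c$ which assigns to the gap $(\rho,\rho')$ the function
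\[
m_\rho=h^{\alpha}_{e(\rho)},\qquad\text{where }\alpha=s_{\rho'}(i).
\]
The restriction of this rule to $\mu\in c$ is $r(c\cap(\mu+1),i,e\rest\mu)$, so these rules form a thin family. Let $T$ be the tree given for it by Lemma \ref{tree}. By $\SATP_{\aleph_2}$, we have $T=\bigcup_{\zeta<\omega_1}A_\zeta$ with each $A_\zeta$ an antichain.

Let $O_\zeta$ be the set of nodes with no proper extension in $A_\zeta$. It is closed upwards. Every node either lies in $O_\zeta$ or has an extension in $A_\zeta\subseteq O_\zeta$. Since $T$ has no maximal nodes,
\begin{equation}\label{empty}
\bigcap_{\zeta<\omega_1}O_\zeta=\emptyset.
\end{equation}

On the other hand, $T$ is closed under unions of countable chains. So for all $\rho<\kappa$ and $\nu<\omega_1$ there is a function $M_{\rho,\nu}:T_{\rho+1}\to T$ with
\[
x\subseteq M_{\rho,\nu}(x)\in O_\zeta\qquad\text{for all }x\in T_{\rho+1}\text{ and }\zeta<\nu.
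\]
Choose $\alpha(\rho)<\kappa$ with $h^{\alpha(\rho)}=\langle M_{\rho,\nu}\mid\nu<\omega_1\rangle$. Let $D$ be the club of limit ordinals $\delta$ such that, for every $\rho<\delta$, we have $\alpha(\rho)<\delta$ and all values of all the functions $M_{\rho,\nu}$ lie below level $\delta$. If $\alpha(\rho)<\rho'$, let $g(\rho,\rho')$ be the least $i$ with $s_{\rho'}(i)=\alpha(\rho)$. Otherwise let it be $0$.

Suppose that some $c\in\mathcal C$ has uncountably many gaps which meet $D$ and have the same colour $i$. Take $e\in\mathcal I$ with domain $\max(c)$, and a node $y$ obeying $r(c,i,e)$. At each of these gaps $(\rho,\rho')$ we have $m_\rho=M_{\rho,e(\rho)}$, and the values of this function lie below level $\rho'$. Hence
\[
M_{\rho,e(\rho)}(y\rest(\rho+1))\subseteq y,
\]
and so $y\in O_\zeta$ for all $\zeta<e(\rho)$. As $e$ is injective, these ordinals $e(\rho)$ are unbounded in $\omega_1$. This contradicts \eqref{empty}.
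\end{proof}

\begin{proof}[Proof of Theorem \ref{cc}]
Work in $V[G]$. There are $\aleph_2$-Aronszajn trees by $\CH$. Suppose all of them are special. Since $\kappa$ is inaccessible in $V$, the tracks belonging to $V$ form a thin family. Let $D$ and $g$ be given by Lemma \ref{colouring} for this family.

By the $\kappa$-c.c., $D$ contains a club $E\in V$. Let $E'$ be the set of limit points of $E$. Every gap of $E'$ meets $E$, and hence meets $D$. There are $\kappa$ many such gaps, so some $\aleph_1$ of them have the same colour. They are all gaps of $E'\cap(\lambda+1)$ for some $\lambda\in E'$. This track is in $V$, which contradicts the choice of $D$ and $g$.
\end{proof}

\section{Completing the proof of Theorem \ref{main}}\label{completing}

Throughout this section we assume $\CH$, $2^{\aleph_1}=\aleph_2$ and $\SATP_{\aleph_2}$. The symbols $\omega_1$ and $\kappa$ always denote the true $\omega_1$ and $\omega_2$. We use two classical facts.

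\begin{fact}[Gregory \cite{gregory}]\label{greg}
Assume $\CH$ and $2^{\aleph_1}=\aleph_2$. If some stationary subset of $\{\alpha<\omega_2\mid\cf(\alpha)=\omega\}$ does not reflect, and in particular if $\square_{\omega_1}$ holds, then there is an $\aleph_2$-Souslin tree.
\end{fact}

\begin{fact}[Jensen]\label{jen}
Let $\mu$ be an uncountable cardinal. Suppose $V=L[B]$, where $B\subseteq\mu^+$ and $|\alpha|^{L[B\cap\alpha]}\leq\mu$ for all $\alpha<\mu^+$. Then $\square_\mu$ holds.
\end{fact}

Fact \ref{jen} is the relativized form of Jensen's square theorem, from which one deduces that $\mu^+$ is Mahlo in $L$ when $\square_\mu$ fails. It is recorded in the remarks in \cite[\S5]{jensen} and in the exercises to \cite[Chapter IV]{devlin}.

\begin{definition}
Given $A\subseteq\kappa$, an ordinal $\lambda$ is \emph{$A$-regular} if $\omega_1<\lambda\leq\kappa$ and $\lambda$ is regular in $L[A\cap\lambda]$.
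\end{definition}

\begin{lemma}\label{stat}
For every $A\subseteq\kappa$, stationarily many $\lambda<\kappa$ are $A$-regular.
\end{lemma}

\begin{proof}
Suppose $K$ is a club with no $A$-regular member. We may assume that its members are multiples of $\omega_1$ greater than $\omega_1$. Choose $A'\subseteq\kappa$ such that, for every gap $(\lambda,\lambda')$ of $K\cup\{0\}$, the set $A'\cap[\lambda,\lambda+\omega_1)$ codes a well-ordering of $\omega_1$ of type $\lambda'$. Let $B$ code $A$ on the even ordinals and $A'$ on the odd ones.

We show by induction that $|\alpha|^{L[B\cap\alpha]}\leq\omega_1$ for all $\alpha<\kappa$. Let $(\lambda,\lambda')$ be a gap of $K\cup\{0\}$. For $\alpha\in(\lambda,\lambda+\omega_1)$ the assertion follows from the one for $\lambda$. For $\alpha\in[\lambda+\omega_1,\lambda']$ it follows from the coding. Finally, suppose it first fails at a limit point $\alpha$ of $K$. Then $\alpha$ is the cardinal successor of $\omega_1$ in $L[B\cap\alpha]$. So $\alpha$ is regular in $L[A\cap\alpha]$, contrary to $\alpha\in K$.

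Hence $\kappa$ is the successor of $\omega_1$ in $L[B]$. By Fact \ref{jen}, $L[B]$ contains a $\square_{\omega_1}$-sequence, and it is also one in $V$. Fact \ref{greg} now contradicts $\SATP_{\aleph_2}$.
\end{proof}

Taking $A=\emptyset$, we see that $\kappa$ is inaccessible in $L$. In particular, $|\mathcal P(\mu)\cap L|\leq\aleph_1$ for every $\mu<\kappa$.

We consider formulas $\varphi(X)$ consisting of a string of second-order quantifiers followed by a first-order formula of set theory. Here $X$ is a finite tuple of second-order variables. Write $\lambda\models\varphi(X)$ if $\varphi(X)$ holds in $(L_\lambda,\in)$ when the second-order variables range over $\mathcal P(\lambda)\cap L$. For a tuple $X$ of sets, $X\cap\mu$ is taken coordinatewise.

\begin{lemma}\label{qe}
For every such $\varphi$ there are $A\subseteq\kappa$, a club $K\subseteq\kappa$ and a first-order formula $\psi$ such that
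\[
\lambda\models\varphi(X)\iff(L_\lambda[A],\in,A\cap\lambda,X)\models\psi
\]
for all $A$-regular $\lambda\in K\cup\{\kappa\}$ and all tuples $X$ from $\mathcal P(\lambda)\cap L$.
\end{lemma}

\begin{proof}
If $\varphi$ is first-order, take $A=\emptyset$. The conclusion is preserved by negation. So it suffices to assume that $A$, $K$ and $\psi$ work for $\varphi(X,Y)$, and to treat $\exists Y\varphi(X,Y)$.

Let $\theta(\mu,a,X)$ be the statement
\begin{quote}
$X\in L$, and there is $Y\subseteq\mu$ in $L$ with $(L_\mu[a],\in,a,X,Y)\models\psi$.
\end{quote}
It is upward absolute from transitive models of $\ZF^-$. For $A$-regular $\lambda\in K\cup\{\kappa\}$, we have $\lambda\models\exists Y\varphi(X,Y)$ if and only if $\theta(\lambda,A\cap\lambda,X)$ holds.

Let $\Gamma$ be the theory, with constants for $\mu$, $a$ and $X$, consisting of $\ZF^-$, $V=L[a]$, $\theta(\mu,a,X)$, and the sentence
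\begin{quote}
no $L_\gamma[a]$ with $\gamma>\mu$ contains $X$ and satisfies $\ZF^-+\theta(\mu,a,X)$.
\end{quote}
Let $\mu\leq\kappa$ be a limit ordinal and $X$ a tuple from $\mathcal P(\mu)\cap L$. There is at most one transitive model of $\Gamma$ in which the constants denote $\mu$, $A\cap\mu$ and $X$. Call it $N(\mu,X)$. It exists exactly when $\theta(\mu,A\cap\mu,X)$ holds, and it is then a level of $L[A\cap\mu]$.

Suppose $N(\mu,X)$ exists. For $\bar\mu\leq\mu$, let $H(\bar\mu)$ be the set of its elements which are definable from the constants and ordinals below $\bar\mu$. This is an elementary submodel, since $N(\mu,X)$ has a definable well-ordering. Put
\[
c(\mu,X)=\{\bar\mu\leq\mu\mid H(\bar\mu)\cap\mu=\bar\mu\}.
\]
This is a closed set of nonzero limit ordinals with maximum $\mu$. If $\bar\mu\in c(\mu,X)$, the transitive collapse of $H(\bar\mu)$ is a model of $\Gamma$ with constants $\bar\mu$, $A\cap\bar\mu$ and $X\cap\bar\mu$. It is therefore $N(\bar\mu,X\cap\bar\mu)$. We record three consequences.
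\begin{enumerate}
\item Taking $\bar\mu=\mu$, every element of $N(\mu,X)$ is definable from the constants and ordinals below $\mu$. So $N(\mu,X)$ has size $|\mu|$ in $L[A\cap\mu]$.
\item If $\bar\mu\in c(\mu,X)$, the inverse of the collapse is an elementary embedding $N(\bar\mu,X\cap\bar\mu)\to N(\mu,X)$ which is the identity on $\bar\mu$. By (1) it is the only such embedding, so these embeddings commute.
\item If $\bar\mu\in c(\mu,X)$, then $c(\bar\mu,X\cap\bar\mu)=c(\mu,X)\cap(\bar\mu+1)$.
\end{enumerate}
By (3) and the inaccessibility of $\kappa$ in $L$, the sets $c(\mu,X)$ with $\mu<\kappa$ form a thin family $\mathcal C$ of tracks. Let $D$ and $g$ be given by Lemma \ref{colouring} for $\mathcal C$. We may assume that $D$ consists of limit ordinals.

Let $B\subseteq\kappa$ code $A$, $D$ and $g$ by G\"odel pairing. Let $K'$ be the set of limit points of $D$ which lie in $K$. Fix a $B$-regular $\lambda\in K'\cup\{\kappa\}$ and a tuple $X$ from $\mathcal P(\lambda)\cap L$. As $\lambda$ is a cardinal in $L$, it is closed under pairing. So $B\cap\lambda$ codes $A\cap\lambda$, $D\cap\lambda$ and $g\rest[\lambda]^2$. In particular, $\lambda$ is $A$-regular.

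\begin{claim}\label{tail}
$N(\lambda,X)$ exists if and only if the following holds.
\begin{itemize}
\item[$(\dagger)$] There is $\tau<\lambda$ such that, for all $\bar\mu<\mu$ in $D\cap(\tau,\lambda)$, the model $N(\mu,X\cap\mu)$ exists and $\bar\mu\in c(\mu,X\cap\mu)$.
\end{itemize}
\end{claim}

\begin{proof}
Suppose $N(\lambda,X)$ exists. It belongs to $L[B\cap\lambda]$, where $\lambda$ is regular and uncountable. So $c=c(\lambda,X)\cap\lambda$ is a club of $\lambda$ belonging to $L[B\cap\lambda]$.

Suppose $(D\cap\lambda)\setminus c$ were unbounded in $\lambda$. Then unboundedly many gaps of $c$ would meet $D$. Since $\lambda>\omega_1$ is regular in $L[B\cap\lambda]$, a set of these gaps of order type $\lambda$ would have a single colour under $g$. The first $\omega_1$ of them would be gaps of $c\cap(\mu+1)$ for some $\mu\in c$. By (3), this track is in $\mathcal C$, contradicting the choice of $D$ and $g$. Hence $D\cap(\tau,\lambda)\subseteq c$ for some $\tau<\lambda$, and $(\dagger)$ follows from (3).

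Conversely, assume $(\dagger)$. By (2), the models $N(\mu,X\cap\mu)$ for $\mu\in D\cap(\tau,\lambda)$ form a directed system of elementary embeddings. This system belongs to $L[B\cap\lambda]$, where its index set has uncountable cofinality. Its direct limit is therefore isomorphic to a transitive model of $\Gamma$. Every embedding leaving $N(\mu,X\cap\mu)$ is the identity on $\mu$, and these $\mu$ are cofinal in $\lambda$. So the constants of the limit denote $\lambda$, $A\cap\lambda$ and $X$. The limit is thus $N(\lambda,X)$.
\end{proof}

It remains to observe that $(\dagger)$ is first-order. Since $\lambda$ is regular in $L[B\cap\lambda]$, the set $L_\lambda[B]$ is a model of $\ZF^-$. For $\mu<\lambda$ it contains $A\cap\mu$ and $X\cap\mu$. By (1), it also contains $N(\mu,X\cap\mu)$ whenever that model exists. Being a transitive model of $\Gamma$ is absolute, and so is the definition of $c(\mu,X\cap\mu)$. Hence $(\dagger)$ is expressed over $(L_\lambda[B],\in,B\cap\lambda,X)$ by a first-order formula $\psi'$ which does not depend on $\lambda$ or $X$. By Claim \ref{tail}, $B$, $K'$ and $\psi'$ work for $\exists Y\varphi$.
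\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R\subseteq L_\kappa=V_\kappa^L$ be constructible. Suppose that, in $L$, a $\Pi^1_n$ sentence $\sigma$ holds in $(L_\kappa,\in,R)$.

For each uncountable cardinal $\lambda$ of $L$, the $<_L$-enumeration is a bijection from $\lambda$ onto $L_\lambda$, uniformly definable over $L_\lambda$. Use it to code $R$ by a set $X\subseteq\kappa$, and to translate $\sigma$ into a formula $\varphi$ of the kind considered above. For these $\lambda\leq\kappa$, we then have $\lambda\models\varphi(X\cap\lambda)$ if and only if $(L_\lambda,\in,R\cap L_\lambda)$ satisfies $\sigma$ in $L$.

Take $A$, $K$ and $\psi$ for $\varphi$ from Lemma \ref{qe}. Club many $\lambda\in K$ satisfy $L_\lambda=V_\lambda^L$ and
\[
(L_\lambda[A],\in,A\cap\lambda,X\cap\lambda)\prec(L_\kappa[A],\in,A,X).
\]
By Lemma \ref{stat}, some such $\lambda$ is $A$-regular. Apply Lemma \ref{qe} first at $\kappa$ and then at $\lambda$ to get $\lambda\models\varphi(X\cap\lambda)$. So, in $L$, $\sigma$ holds in $(V_\lambda,\in,R\cap V_\lambda)$.
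\end{proof}

\begin{proof}[Proof of Corollary \ref{false}]
A generic extension has the same $L$. If one satisfied $\GCH$, $\kappa=\aleph_2$ and $\SATP_{\aleph_2}$, then $\kappa$ would be $\Pi^1_2$-indescribable in $L$ by Theorem \ref{main}. Being inaccessible with the tree property is a $\Pi^1_2$ property of $V_\kappa$. So some $\lambda<\kappa$ would be weakly compact in $L$, contrary to the choice of $\kappa$.
\end{proof}

\end{document}
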